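\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\medskip}

\title{A short proof of the Liouville theorem for some conformally invariant integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $n\ge 3$. Up to translation and scaling, the equation
$$
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}\qquad\mbox{in }\R^n
$$
has only one positive $C^2$ solution, namely $(1+|x|^2)^{-\frac{n-2}2}$. This is due to Gidas, Ni and Nirenberg \cite{GNN} under a decay condition, and to Caffarelli, Gidas and Spruck \cite{CGS} in general. Both proofs use moving planes. Li and Zhu \cite{LZhu} replaced the planes by spheres, and their argument was shortened by Li and Zhang \cite{LZhang}.

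This note concerns the integral equation
\begin{equation}
u(x)=\int_{\R^n}\frac{u(y)^{\frac{n+\alpha}{n-\alpha}}}{|x-y|^{n-\alpha}}\,dy,
\qquad \forall\ x\in\R^n,
\label{eq}
\end{equation}
where $n\ge1$ and $0<\alpha<n$. Solutions are measurable functions, and are allowed to take the value $\infty$. Equation (\ref{eq}) is the Euler--Lagrange equation of the conformally invariant Hardy--Littlewood--Sobolev inequality. Lieb \cite{Lieb} determined the maximizers of that inequality and asked about the other solutions. Some hypothesis is needed for uniqueness, since a multiple of $|x|^{\frac{\alpha-n}2}$ solves (\ref{eq}). The following answer is due to Chen, Li and Ou and to Y.Y. Li.

\begin{thm}[\cite{CLO}, \cite{Li}]
Let $n\ge1$ and $0<\alpha<n$. If $u\in L^{\frac{2n}{n-\alpha}}_{loc}(\R^n)$ is positive and satisfies (\ref{eq}), then there are $a,d>0$ and $\bar x\in\R^n$ such that
$$
u(x)\equiv\left(\frac a{d+|x-\bar x|^2}\right)^{\frac{n-\alpha}2}.
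$$
\label{main}
\end{thm}

Nothing is assumed at infinity. The statement contains both the classification of locally bounded solutions (Theorem 1.1 in \cite{Li}) and the smoothness of solutions in $L^{2n/(n-\alpha)}_{loc}$ (Theorem 1.2 in \cite{Li}).

Chen, Li and Ou obtain radial symmetry by moving planes in integral form, and then identify the radial solutions; see \cite{CGL} for a recent survey of the method. The proof in \cite{Li} has three stages. First, an estimate of Brezis--Kato type and a bootstrap show that $u$ is smooth. Second, spheres are moved, with a derivative estimate near the sphere and another estimate near infinity. Third, $u$ is identified by two calculus lemmas of \cite{LZhu} and \cite{LZhang}, which Li and Nirenberg extended from $C^1$ to continuous functions (Appendix B of the journal version of \cite{Li}). For a logarithmic analogue of (\ref{eq}), Frank, K\"onig and Tang \cite{FKT} avoid the first stage at the price of a harder third one. They use the classification of inversion invariant measures by Frank and Lieb \cite{FL}, which assumes symmetry in planes as well as spheres and takes several pages to prove.

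The proof given here has no first stage, and its third stage is one change of variables. If $u$ is fixed by the Kelvin transform in the sphere of center $x$ and radius $r(x)$, then
\begin{equation}
\int_{\R^n}|y-x|^\tau\,u(y)^{\frac{2n+\tau}{n-\alpha}}\,dy
=r(x)^\tau\int_{\R^n}u(y)^{\frac{2n+\tau}{n-\alpha}}\,dy,
\qquad\forall\ \tau\in\R.
\label{moment}
\end{equation}
For $\tau=\alpha-n$ the left side is $u(x)$. For $\tau=2$ it is a quadratic polynomial in $x$. So $u$ is a multiple of $r^{\alpha-n}$ and $r^2$ is quadratic, which is the theorem. We have not found this use of (\ref{moment}) in the literature. It requires the symmetry only almost everywhere, and to reach such a symmetry the lower semicontinuity given by Fatou's lemma is enough. Thus we never differentiate $u$ or study its behavior at infinity, and we use neither planes nor radial symmetry.

What remains of the second stage rests on known ideas. The scheme is that of \cite{LZhu}, and identity (\ref{diff}) below is from \cite{Li}. Lemma \ref{small} is the integral estimate of \cite{CLO}, applied to spheres; see also Dou and Zhu \cite{DZ}. The limit in Step 1 of the proof follows Li and Nirenberg, and balls that bisect the mass appear in \cite{FL}. All these steps are proved below.

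The only result we quote is the Hardy--Littlewood--Sobolev inequality without sharp constant (\cite{Stein}, Chapter V, Theorem 1): for $\frac n{n-\alpha}<t<\infty$, convolution with $|x|^{\alpha-n}$ is bounded from $L^{nt/(n+\alpha t)}(\R^n)$ to $L^t(\R^n)$. With H\"older's inequality it gives
\begin{equation}
\big\|\,|\cdot|^{\alpha-n}*(Vw)\big\|_{L^t}\le C(n,\alpha,t)\,\|V\|_{L^{n/\alpha}}\|w\|_{L^t}.
\label{hls}
\end{equation}

Theorem \ref{main} is proved in Section 2. The same argument yields the other two Liouville type theorems of \cite{Li} (Theorems 1.4 and 1.5 there), as we show in Sections 3 and 4. The first concerns
\begin{equation}
u(x)=\int_{\R^n}\frac{u(y)^\mu}{|x-y|^{n-\alpha}}\,dy,\qquad\forall\ x\in\R^n.
\label{sub}
\end{equation}

\begin{thm}[\cite{Li}]
Let $n\ge1$ and $0<\alpha<n$.

(i) If $0<\mu\le\frac n{n-\alpha}$, the only positive solution of (\ref{sub}) is $u\equiv\infty$.

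(ii) If $\frac n{n-\alpha}<\mu<\frac{n+\alpha}{n-\alpha}$, no positive solution of (\ref{sub}) lies in $L^{\frac{n(\mu-1)}\alpha}_{loc}(\R^n)$.
\label{thmsub}
\end{thm}

In \cite{Li} the endpoint $\mu=\frac n{n-\alpha}$ is listed under (ii). The second theorem concerns
\begin{equation}
u(x)=\int_{\R^n}|x-y|^p\,u(y)^{-q}\,dy,\qquad\forall\ x\in\R^n.
\label{neg}
\end{equation}

\begin{thm}[\cite{Li}]
Let $n\ge1$, $p>0$ and $0<q\le1+\frac{2n}p$. If (\ref{neg}) has a non-negative solution $u$, then $q=1+\frac{2n}p$, and there are $a,d>0$ and $\bar x\in\R^n$ such that
$$
u(x)\equiv\left(\frac{d+|x-\bar x|^2}a\right)^{\frac p2}.
$$
\label{thmneg}
\end{thm}

\section{Proof of Theorem \ref{main}}

Put
$$
s=n-\alpha,\qquad \mu=\frac{2n-s}s,\qquad t=\frac{2n}s=\frac{n(\mu-1)}\alpha .
$$
The function $u$ is finite a.e., and it is lower semicontinuous by (\ref{eq}) and Fatou's lemma. For $x\in\R^n$, $\lambda>0$ and $y\ne x$, let
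$$
y^{x,\lambda}=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad
u_{x,\lambda}(y)=\Big(\frac\lambda{|y-x|}\Big)^s u(y^{x,\lambda}).
$$
The inversion $y\mapsto y^{x,\lambda}$ has Jacobian $(\lambda/|y-x|)^{2n}$. It exchanges the inside and the outside of $B_\lambda(x)$, and turns $u/u_{x,\lambda}$ into its reciprocal. We call the ball $B_\lambda(x)$ {\em good} if $u\le u_{x,\lambda}$ a.e.\ inside it or, equivalently, if $u_{x,\lambda}\le u$ a.e.\ outside it.

While the center is fixed we take it to be the origin, and write $B_\lambda$, $y^\lambda$, $u_\lambda$. For $y,z\in B_\lambda\setminus\{0\}$, expanding the squares gives
$$
\kappa:=\frac{|y|}\lambda|y^\lambda-z|=\frac{|z|}\lambda|y-z^\lambda|
=\Big(|y-z|^2+\frac{(\lambda^2-|y|^2)(\lambda^2-|z|^2)}{\lambda^2}\Big)^{\frac12}
$$
and $|y||z||y^\lambda-z^\lambda|=\lambda^2|y-z|$. Write (\ref{eq}) at $y$ and at $y^\lambda$, and map the outside of $B_\lambda$ to the inside by the inversion. With $g(z)=(\lambda/|z|)^{2n-s}u(z^\lambda)^\mu$, the result is
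$$
u(y)=\int_{B_\lambda}\Big(\frac{u(z)^\mu}{|y-z|^s}+\frac{g(z)}{\kappa^s}\Big)dz,\qquad
u_\lambda(y)=\int_{B_\lambda}\Big(\frac{u(z)^\mu}{\kappa^s}+\frac{g(z)}{|y-z|^s}\Big)dz .
$$
Here $g=u_\lambda^\mu$, because $s\mu=2n-s$. Hence, at every $y\in B_\lambda\setminus\{0\}$ where $u$ and $u_\lambda$ are finite,
\begin{equation}
u(y)-u_\lambda(y)=\int_{B_\lambda}K(y,z)\big[u(z)^\mu-u_\lambda(z)^\mu\big]\,dz,
\label{diff}
\end{equation}
where $K=|y-z|^{-s}-\kappa^{-s}$. Since $\kappa>|y-z|$, we have $0<K\le|y-z|^{-s}$.

\begin{lem}
Let $A_\lambda=\{y\in B_\lambda\ |\ u(y)>u_\lambda(y)\}$. There is $\delta>0$, independent of $\lambda$, such that $B_\lambda$ is good whenever $\int_{A_\lambda}u^t<\delta$.
\label{small}
\end{lem}

\begin{pf}{Lemma \ref{small}}
Let $w=u-u_\lambda$ on $A_\lambda$ and $w=0$ elsewhere. Then $w\in L^t(\R^n)$, since $0\le w\le u$ and $A_\lambda$ is bounded. In $B_\lambda$ we have $u^\mu-u_\lambda^\mu\le\mu u^{\mu-1}w$ a.e., so (\ref{diff}) gives $w\le\mu\,|\cdot|^{-s}*(u^{\mu-1}w)$ a.e. By (\ref{hls}),
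$$
\|w\|_{L^t}\le C\Big(\int_{A_\lambda}u^t\Big)^{\frac\alpha n}\|w\|_{L^t}.
$$
If $C\delta^{\alpha/n}\le1$, this forces $w=0$ a.e.
\end{pf}

\begin{lem}
If some ball centered at $x$ is not good, then $u=u_{x,r}$ a.e.\ in $\R^n$ for some $r>0$.
\label{stop}
\end{lem}

\begin{pf}{Lemma \ref{stop}}
Take $x=0$ and let $r=\inf\{\lambda\ |\ B_\lambda\mbox{ is not good}\}$. By Lemma \ref{small}, $r>0$. For each $y\neq0$ the function $\lambda\mapsto u_\lambda(y)$ is lower semicontinuous. Taking $\lambda_j\uparrow r$, we get
$$
u_r(y)\le\liminf_{j\to\infty} u_{\lambda_j}(y)\le u(y)\qquad\mbox{for a.e. }|y|>r,
$$
so $B_r$ is good. If $u=u_r$ a.e.\ in $B_r$, the same holds outside and we are done.

Otherwise (\ref{diff}) and $K>0$ give $u(y)<u_r(y)$ for a.e.\ $y\in B_r$. By lower semicontinuity, each such $y$ lies outside $A_\lambda$ when $\lambda$ is close enough to $r$. So does each $y$ with $|y|>r$. By dominated convergence, $\int_{A_\lambda}u^t\to0$ as $\lambda\to r$. Lemma \ref{small} now shows that $B_\lambda$ is good for all $\lambda$ near $r$, contrary to the definition of $r$.
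\end{pf}

\begin{pf}{Theorem \ref{main}}
{\em Step 1: $u$ is symmetric in some sphere.}
Suppose that every ball is good. Let $y\ne z$ be points where $u$ is finite. For $R>0$ take $x=y+R(y-z)$ and $\lambda^2=|y-x||z-x|$. Then $y\in B_\lambda(x)$ and $y^{x,\lambda}=z$, so by (\ref{diff})
$$
u(y)\le u_{x,\lambda}(y)=\Big(1+\frac1R\Big)^{\frac s2}u(z).
$$
Letting $R\to\infty$ and exchanging $y$ and $z$, we see that $u$ is a.e.\ equal to a positive constant. But then the integral in (\ref{eq}) diverges everywhere. Hence some ball is not good, and by Lemma \ref{stop}, $u=u_{x_0,r_0}$ a.e.\ for some $x_0$ and $r_0$.

\medskip
{\em Step 2: every point is the center of such a sphere.}
Since $st=2n$, the inversion gives, for every ball,
$$
\int_{B_\lambda(x)}u_{x,\lambda}^t=\int_{\R^n\setminus B_\lambda(x)}u^t .
$$
For the ball $B_{r_0}(x_0)$ this shows that the mass $M=\int_{\R^n}u^t$ is finite. It also shows that a good ball carries mass at most $M/2$. So for every $x$ the large balls centered at $x$ are not good, and Lemma \ref{stop} provides $r(x)>0$ with $u=u_{x,r(x)}$ a.e. Each ball $B_{r(x)}(x)$ carries mass exactly $M/2$. By the absolute continuity of the integral, $\inf_x r(x)>0$.

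\medskip
{\em Step 3: two moments.}
With $r=r(x)$ we have $u(y^{x,r})=(|y-x|/r)^s\,u(y)$ a.e. For any $\tau\in\R$, the substitution $y\mapsto y^{x,r}$ therefore gives
$$
\int_{\R^n}u^{\frac{2n+\tau}s}
=\int_{\R^n}\Big(\frac{|y-x|}r\Big)^{2n+\tau}u(y)^{\frac{2n+\tau}s}\Big(\frac r{|y-x|}\Big)^{2n}dy .
$$
This is (\ref{moment}), as an identity in $(0,\infty]$. For $\tau=-s$ it reads, in view of (\ref{eq}),
\begin{equation}
u(x)=\beta\,r(x)^{-s}\quad\forall\ x\in\R^n,\qquad\mbox{where }\beta=\int_{\R^n}u^\mu .
\label{first}
\end{equation}
As $u$ is finite somewhere, $\beta<\infty$. Thus $u^{2/s}=\beta^{2/s}r^{-2}$ is bounded, and $u^{(2n+2)/s}=u^{2/s}u^t$ is integrable. Let $\rho$ be the probability density proportional to it. For $\tau=2$, (\ref{moment}) says that $\rho$ has a finite second moment and that
\begin{equation}
r(x)^2=\int_{\R^n}|y-x|^2\rho(y)\,dy=d+|x-\bar x|^2,
\label{second}
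\end{equation}
where $\bar x=\int y\rho(y)\,dy$ and $d=\int|y-\bar x|^2\rho(y)\,dy>0$. Formulas (\ref{first}) and (\ref{second}) prove the theorem, with $a=\beta^{2/s}$.
\end{pf}

\begin{rem}
{\rm Step 3 also proves the calculus lemma of Li--Zhu and Li--Nirenberg for positive functions, in which no equation is assumed. Let $s\ne0$, and let $u$ be positive and continuous with $u=u_{x,r(x)}$ for every $x$. Sending $|y|\to\infty$ in this identity gives $r(x)^su(x)=\lim|y|^su(y)$, a constant, which replaces (\ref{first}). It follows that $u^{(2n+2)/s}=O(|y|^{-2n-2})$ is integrable, and (\ref{second}) holds as before.}
\end{rem}

\section{Proof of Theorem \ref{thmsub}}

We keep the notation $s=n-\alpha$. Part (i) is a standard averaging argument and needs no spheres.

\begin{pf}{Theorem \ref{thmsub}}
(i) Suppose that $u$ is finite at some point, say the origin, and let $m(R)=\int_{B_R}u^\mu$. By (\ref{sub}), $0<m(R)\le R^su(0)$, and $u\ge(2R)^{-s}m(R)$ in $B_R$. Integrating the $\mu$-th power of the last inequality over $B_R$ gives
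$$
m(R)^{1-\mu}\ge cR^{n-s\mu},
$$
with $c>0$ independent of $R$. If $\mu\le1$, the left side is at most $CR^{s-s\mu}$, which is impossible for large $R$. If $1<\mu\le n/s$, the inequality shows that $m$ is bounded, so $u^\mu$ is integrable. This is impossible too, because $u(x)\ge m(1)(1+|x|)^{-s}$ and $s\mu\le n$.

(ii) Let $t=n(\mu-1)/\alpha$. Then $t>n/s$, so (\ref{hls}) applies. In the derivation of (\ref{diff}) we now have
\begin{equation}
g(z)=\Big(\frac\lambda{|z|}\Big)^\gamma u_\lambda(z)^\mu,\qquad\gamma=2n-s-s\mu,
\label{gamma}
\end{equation}
and (\ref{diff}) holds with $g$ in place of $u_\lambda^\mu$. Since $\gamma>0$, we have $g>u_\lambda^\mu$ a.e.\ in $B_\lambda$. So (\ref{diff}) holds with ``$<$'' in place of ``$=$''. Lemma \ref{small}, Lemma \ref{stop} and Step 1 use only the inequality ``$\le$'' in (\ref{diff}), so they give $x_0$ and $r_0$ with $u=u_{x_0,r_0}$ a.e. For this ball the strict inequality reads $0<0$, a contradiction.
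\end{pf}

\section{Proof of Theorem \ref{thmneg}}

In this section $s=-p$, $\mu=-q$ and $t=2n/s$. The transform $u_{x,\lambda}$ is defined as in Section 2, with this value of $s$.

\begin{pf}{Theorem \ref{thmneg}}
If $u=\infty$ a.e., then (\ref{neg}) gives $u\equiv0$, which is absurd. So $u$ is finite on a set of positive measure, and by (\ref{neg}) it is positive everywhere. If $x_1\ne x_2$ are points of that set, then
$$
\int_{\R^n}(1+|y|^p)u(y)^{-q}dy\le C\big(u(x_1)+u(x_2)\big)<\infty .
$$
Hence $u$ is finite everywhere, and it is continuous by dominated convergence.

The derivation of (\ref{diff}) applies, with $g$ given by (\ref{gamma}) and $\gamma=2n+p-pq\ge0$. It gives, for $y\in B_\lambda\setminus\{0\}$,
\begin{equation}
u_\lambda(y)-u(y)=\int_{B_\lambda}k(y,z)\Big[u(z)^{-q}-\Big(\frac\lambda{|z|}\Big)^\gamma u_\lambda(z)^{-q}\Big]dz,
\label{diffneg}
\end{equation}
where $k=\kappa^p-|y-z|^p$. Since $\kappa^2=\lambda^2-2y\cdot z+|y|^2|z|^2/\lambda^2\le4\lambda^2$, we have $0<k\le(2\lambda)^p$.

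Now call $B_\lambda$ good if $u_\lambda\le u$ in it. As $t<0$, this still means $u^t\le u_\lambda^t$. Let $A_\lambda=\{y\in B_\lambda\ |\ u_\lambda(y)>u(y)\}$ and $W=\sup_{B_\lambda\setminus\{0\}}(u_\lambda-u)^+$. By (\ref{diffneg}),
$$
W\le(2\lambda)^p\int_{A_\lambda}\big(u^{-q}-u_\lambda^{-q}\big)
\le q(2\lambda)^p\,W\int_{A_\lambda}u^{-q-1}.
$$
The first inequality shows that $W<\infty$. So $B_\lambda$ is good whenever $q(2\lambda)^p\int_{A_\lambda}u^{-q-1}<1$.

This statement takes the place of Lemma \ref{small}, as $u^{-q-1}$ is locally bounded. Since $u_\lambda(y)$ is now continuous in $\lambda$, the proofs of Lemma \ref{stop} and of Step 1 apply with the inequalities between $u$ and its transforms reversed. They give $u=u_{x_0,r_0}$ for some $x_0$ and $r_0$. For this ball (\ref{diffneg}) forces $\gamma=0$, that is, $q=1+\frac{2n}p$.

Thus $s\mu=2n-s$ and $st=2n$, as in Section 2. Steps 2 and 3 do not depend on the sign of $s$, and they give $u(x)=\beta\,r(x)^p=\beta\,(d+|x-\bar x|^2)^{p/2}$.
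\end{pf}

\end{document}
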